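# Coalgebras and Bousfield localization by a single colimit

Claude

*Autonomous unpublished manuscript*

**Abstract.** White and Yau proved that forming coalgebras over a comonad commutes with left Bousfield localization, and that both sides exist in the locally presentable case. Their existence proof rests on the left-transfer theorem for model structures. We give a direct proof: the one missing factorization is an explicit colimit, and one countable induction shows that it works. We also show that their four criteria for a localization to preserve coalgebras are not equivalent as stated, and we give a short proof of the corrected theorem.

## 1. The theorem and its known proofs

Model categories have all small limits and colimits and functorial factorizations, as in [H]. We write $\operatorname{map}$ for the homotopy function complex.

Let $\mathcal C$ be a class of maps in a model category $\mathcal M$. An object $X$ is *$\mathcal C$-local* if it is fibrant and $\operatorname{map}(c,X)$ is a weak equivalence for all $c\in\mathcal C$. A map $f$ is a *$\mathcal C$-local equivalence* if $\operatorname{map}(f,X)$ is a weak equivalence for all $\mathcal C$-local $X$. The localization $L_{\mathcal C}\mathcal M$, if it exists, has the cofibrations of $\mathcal M$ and the $\mathcal C$-local equivalences as weak equivalences.

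Throughout we assume the following.

- The localization $L_{\mathcal C}\mathcal M$ exists.
- $\mathcal N$ is the category of coalgebras over a comonad $K$ on $\mathcal M$, with forgetful–cofree adjunction $U:\mathcal N\rightleftarrows\mathcal M:K$.
- $\mathcal N$ has the model structure *left-induced* from $\mathcal M$. That is, $f$ is a cofibration or weak equivalence exactly when $Uf$ is one.

Let $\mathcal C'$ be the class of maps $f$ in $\mathcal N$ such that $\operatorname{map}(f,KX)$ is a weak equivalence for every $\mathcal C$-local $X$.

**Theorem 1** (White–Yau [WY, Theorems 1.1, 1.2 and 3.3]).

(a) *The model structure on $\mathcal N$ left-induced from $L_{\mathcal C}\mathcal M$ exists if and only if $L_{\mathcal C'}\mathcal N$ exists. In that case the two are equal.*

(b) *Both exist if $\mathcal M$ and $\mathcal N$ are locally presentable and $L_{\mathcal C}\mathcal M$ is cofibrantly generated.*

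White and Yau also assume that $\mathcal C$ consists of cofibrations between cofibrant objects and, in (b), that $\mathcal M$ is cofibrantly generated. We need neither assumption.

### Previous proofs

Part (a) is formal, and the difficulty lies in (b). White and Yau deduce (b) from the left-transfer theorem, and they credit an analogous statement to Hess and Shipley [HS, Proposition A.6]. I know of three routes to the left-transfer theorem.

1. Makkai and Rosický [MR] construct the factorizations using good colimits and a transfinite back-and-forth argument. Bayeh et al. [B+] derive the statement for model categories.
2. Hess, Kędziorek, Riehl and Shipley [HKRS] use the algebraic weak factorization systems of Bourke and Garner [BG]. Their argument is corrected in [GKR].
3. The simplest is that of Garner, Kędziorek and Riehl [GKR, §2]. They show that a category of "cloven" maps is locally presentable, using the Makkai–Paré limit theorem. They pull it back along $U$, using theorems of Joyal–Street and Bird on bilimits of categories. The adjoint functor theorem supplies a right adjoint, and the factorization is extracted from the counit.

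### What is new

We prove (b) without the left-transfer theorem or any of the results just listed. The left factor of a map $f$ is given by the formula

$$j=\operatorname{colim}\ (\text{all small cloven arrows with a square to } f).$$

Functoriality is immediate from the formula, and the lifting property is read off from the coprojections. We never prove a category accessible, form a limit of categories, or construct an adjoint. The only inputs are Quillen's small object argument in $\mathcal M$ and the basic properties of presentable objects.

Two ideas are borrowed, and both are proved in full below. Cleavages, and the way to extend one along a left map, come from [GKR]. The countable induction in Lemma 2 is a classical technique going back to Ulmer; see [P, §§3–4]. For (a) I claim no new idea: Section 2 condenses the argument of [WY].

Section 4 is independent of (b) and treats the remaining general result, [WY, Theorem 1.3]. That result is false as stated. We determine exactly which of its implications hold.

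## 2. Proof of Theorem 1(a)

Let $W'$ be the class of maps $f$ such that $Uf$ is a $\mathcal C$-local equivalence.

For fibrant $X$ we may compute $\operatorname{map}(A,X)$ as $\operatorname{Hom}(A^\bullet,X)$, where $A^\bullet$ is a Reedy cofibrant replacement of the constant cosimplicial object $A$. The functor $U$ preserves such replacements, because it preserves colimits, cofibrations and weak equivalences. Its right adjoint $K$ preserves fibrant objects. Hence $\operatorname{map}(A,KX)\cong\operatorname{map}(UA,X)$ naturally, which says that $\mathcal C'=W'$.

By the definition of $\mathcal C'$, the object $KX$ is $\mathcal C'$-local whenever $X$ is $\mathcal C$-local. So every $\mathcal C'$-local equivalence lies in $\mathcal C'$, and the converse is trivial.

Both candidate model structures therefore have weak equivalences $W'$ and the cofibrations of $\mathcal N$. ∎

## 3. Proof of Theorem 1(b)

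Let $\mathcal L$ be the class of cofibrations of $\mathcal N$ that lie in $W'$. These are the maps that $U$ sends to trivial cofibrations of $L_{\mathcal C}\mathcal M$, so $\mathcal L$ is stable under pushout. The task is to factor every map as a map in $\mathcal L$ followed by a map with the right lifting property against $\mathcal L$.

### Small objects

Write $\mathcal N^{\to}$ for the category whose objects are the arrows of $\mathcal N$ and whose morphisms are commutative squares. We write a square as a pair (map of domains, map of codomains).

The small object argument in $L_{\mathcal C}\mathcal M$ factors each map $g$ functorially as

$$\cdot\xrightarrow{\ \lambda_g\ }E(g)\xrightarrow{\ \rho_g\ }\cdot$$

with $\lambda_g$ a trivial cofibration and $\rho_g$ a fibration of $L_{\mathcal C}\mathcal M$.

Fix a sufficiently large uncountable regular cardinal $\kappa$, and say *small* for $\kappa$-presentable. We use these standard facts [AR, Chapter 1].

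- In $\mathcal N$ and in $\mathcal N^\to$, the small objects form a set up to isomorphism and are closed under countable colimits. Every object is the $\kappa$-filtered colimit of all the small objects over it. An arrow is small exactly when its domain and codomain are.
- The right adjoint $K$ preserves $\kappa$-filtered colimits, so $U$ preserves small objects.

We also take $\kappa$ large enough that the generating trivial cofibrations are small. Then $E$ preserves $\kappa$-filtered colimits, since it is built by colimits from sets of squares out of those generators (cf. [D, §7]).

### Cloven arrows

For $G\in\mathcal N^\to$ put $\Lambda G=\lambda_{UG}$, and let $\varepsilon=(1,\rho_{UG}):\Lambda G\to UG$ be the natural square. The functor $\Lambda:\mathcal N^\to\to\mathcal M^\to$ preserves $\kappa$-filtered colimits.

A *cleavage* of $G$ is a section $s_G:UG\to\Lambda G$ of $\varepsilon$. For an arrow $j:X\to Z$, this amounts to a map $s:UZ\to E(Uj)$ with

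$$s\circ Uj=\lambda_{Uj},\qquad \rho_{Uj}\circ s=1.$$

A *cloven arrow* is an arrow with a chosen cleavage. It lies in $\mathcal L$, since $UG$ is a retract of $\Lambda G$. A square $b:B\to G$ between cloven arrows is *cloven* if $s_G\circ Ub=\Lambda b\circ s_B$.

Because $U$ preserves colimits, the colimit of a diagram of cloven arrows and cloven squares has a unique cleavage making the coprojections cloven. A square out of the colimit is cloven if its restrictions are.

**Lemma 2.** *Every cloven arrow $G$ is the colimit in $\mathcal N^\to$ of the diagram of all cloven squares $B\to G$ with $B$ small. The morphisms of this diagram are the cloven squares over $G$.*

*Proof.* We first prove the following claim.

(∗) *Suppose a cloven square $B\to G$ factors as $B\to A\to G$, with $A$ and $B$ small. Then $A\to G$ factors through a small cloven arrow $B'$ so that both $B\to B'$ and $B'\to G$ are cloven.*

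Starting from $A_0=B$ and $A_1=A$, we construct small arrows $A_n$ with squares $a_n:A_n\to G$, squares $u_n:A_n\to A_{n+1}$ over $G$, and squares $\sigma_n:UA_n\to\Lambda A_{n+1}$, such that

1. $\Lambda a_{n+1}\circ\sigma_n=s_G\circ Ua_n$;
2. $\varepsilon\circ\sigma_n=Uu_n$;
3. $\sigma_n\circ Uu_{n-1}=\Lambda u_n\circ\sigma_{n-1}$ for $n\ge1$.

Take $\sigma_0=\Lambda u_0\circ s_B$. For $n\geq1$, write $G$ as a $\kappa$-filtered colimit of small arrows $G_\alpha$. Both $U$ and $\Lambda$ preserve this colimit. Since $A_n$ and $UA_n$ are small, for some $\alpha$ the squares $a_n$ and $s_G\circ Ua_n$ lift to

$$u_n:A_n\to G_\alpha,\qquad \sigma_n:UA_n\to\Lambda G_\alpha .$$

The two sides of (2) both become $Ua_n$ in $UG$. The two sides of (3) both become $s_G\circ Ua_{n-1}$ in $\Lambda G$. Their sources are small, so (2) and (3) hold after increasing $\alpha$. Put $A_{n+1}=G_\alpha$. Then (1) holds by construction.

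Let $B'=\operatorname{colim}A_n$, with coprojections $v_n$. It is small. By (3), the squares $\Lambda v_{n+1}\circ\sigma_n$ define a square $UB'\to\Lambda B'$. By (2) this is a cleavage, and by (1) the square $B'\to G$ is cloven. The choice of $\sigma_0$ makes $B\to B'$ cloven. This proves (∗).

Now $G$ is the colimit of all squares $A\to G$ with $A$ small. So it suffices to show that our diagram is final in that one. This means that, for each such $A\to G$, the category of factorizations $A\to B\to G$ with $B$ small and $B\to G$ cloven is nonempty and connected.

It is nonempty by (∗), applied with $B$ the initial arrow. Given two factorizations, through $B_1$ and $B_2$, apply (∗) to

$$B_1\sqcup B_2\longrightarrow B_1\sqcup_A B_2\longrightarrow G.$$

This gives a third factorization to which both map. ∎

### The factorization

**Proposition 3.** *Every map $f:X\to Y$ of $\mathcal N$ factors functorially as $f=pj$, where $j\in\mathcal L$ and $p$ has the right lifting property against $\mathcal L$.*

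*Proof.* Let $I_f$ be the category of squares $\gamma:B\to f$ with $B$ a small cloven arrow. Its morphisms are the cloven squares over $f$. It is essentially small, so we may put

$$j=\operatorname*{colim}_{(\gamma:B\to f)\in I_f}B .$$

The arrow $j$ is cloven, hence in $\mathcal L$. It comes with cloven coprojections $c_\gamma:B\to j$ and a square $\pi:j\to f$ satisfying $\pi c_\gamma=\gamma$.

*The domain of $j$ is $X$.* An identity arrow $1_D$ has a unique cleavage. A square out of an identity arrow is determined by its domain component. So a square $1_D\to B$ is just a map $D\to\operatorname{dom}B$, and it is automatically cloven. Thus the functor $\operatorname{dom}$, from $I_f$ to the small objects over $X$, is right adjoint to $D\mapsto1_D$. Right adjoints are final, so the domain component of $\pi$ is an isomorphism.

We may therefore write $j:X\to Z$ and $\pi=(1,p)$, so that $f=pj$. This factorization is functorial, because a square $f\to f'$ induces a functor $I_f\to I_{f'}$ by composition.

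*The lifting property.* Consider a lifting problem from a map $i\in\mathcal L$ to $p$. Pushing $i$ out to $Z$ gives a map $k:Z\to Z'$ in $\mathcal L$ and a map $q:Z'\to Y$ with $qk=p$. It suffices to find a retraction of $k$ over $Y$.

Let $s$ be the cleavage of $j$. The square

$$\begin{array}{ccc}
UZ&\xrightarrow{\ E(1,Uk)\circ s\ }&E(U(kj))\\[2pt]
{\scriptstyle Uk}\big\downarrow&&\big\downarrow{\scriptstyle\rho_{U(kj)}}\\[2pt]
UZ'&\xrightarrow{\qquad 1\qquad}&UZ'
\end{array}$$

commutes by naturality of $\rho$. It has a diagonal, since $Uk$ is a trivial cofibration of $L_{\mathcal C}\mathcal M$. That diagonal is a cleavage of $kj$ for which $\bar k=(1,k):j\to kj$ is cloven. Put $\bar q=(1,q):kj\to f$, so that $\bar q\bar k=\pi$.

By Lemma 2 there is a square $t:kj\to j$ such that

$$tb=c_{\bar qb}\qquad\text{for every cloven } b:B\to kj\text{ with }B\text{ small}.$$

Then

$$\pi tb=\bar qb\qquad\text{and}\qquad t\bar kc_\gamma=c_{\bar q\bar kc_\gamma}=c_\gamma$$

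for all $b$ and $\gamma$. Hence $\pi t=\bar q$ and $t\bar k=1$. The codomain component of $t$ is the required retraction. ∎

### The model category axioms

Give $\mathcal N$ its original cofibrations and the weak equivalences $W'$. Call a map a *new fibration* if it has the right lifting property against $\mathcal L$. All three classes are closed under retracts, and $W'$ satisfies two-out-of-three. One lifting axiom holds by definition, and Proposition 3 gives the corresponding factorization.

The other lifting and factorization axioms are inherited from $\mathcal N$, once we know that the new fibrations in $W'$ are exactly the original trivial fibrations.

An original trivial fibration lifts against all cofibrations and lies in $W'$. Conversely, let $p\in W'$ be a new fibration. Factor it as $p=qi$, with $i$ a cofibration and $q$ an original trivial fibration. Then $i\in\mathcal L$ by two-out-of-three. Lifting $i$ against $p$ exhibits $p$ as a retract of $q$.

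So the model structure left-induced from $L_{\mathcal C}\mathcal M$ exists. By (a) it equals $L_{\mathcal C'}\mathcal N$. ∎

## 4. Preservation of coalgebras

Assume now only that the equivalent conditions of Theorem 1(a) hold. "Local" means $\mathcal C$-local in $\mathcal M$ and $\mathcal C'$-local in $\mathcal N$. As usual, the local objects are the fibrant objects of the localized model structure. By Section 2, $U$ preserves and reflects local equivalences.

Call an object *weakly local* if it is weakly equivalent to a local one. These objects form a reflective subcategory of the homotopy category. A map is a reflection into this subcategory exactly when it is a local equivalence with weakly local target. Write $l:\mathrm{Id}\to L$ for the reflection on $\operatorname{Ho}\mathcal M$, represented by fibrant replacement in $L_{\mathcal C}\mathcal M$.

Theorem 1.3 (= 5.3) of [WY] asserts that the following are equivalent.

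- **(P1)** $U:L_{\mathcal C'}\mathcal N\to L_{\mathcal C}\mathcal M$ preserves weak equivalences and fibrant objects.
- **(P2)** For each coalgebra $X$ there is a coalgebra $\widetilde X$ with $U\widetilde X$ local and weakly equivalent to $LUX$. For cofibrant $X$, there is a natural map $r:X\to\widetilde X$ and a weak equivalence $\beta:U\widetilde X\to LUX$ with $\beta\circ Ur=l$ in $\operatorname{Ho}\mathcal M$.
- **(P3)** There is a natural transformation $r:\mathrm{Id}\to L^K$ of endofunctors of $\operatorname{Ho}\mathcal N$ and a natural isomorphism $h:LU\to UL^K$ with $h\circ lU=Ur$.
- **(P4)** $U$ sends each local equivalence with local target to a local equivalence with local target.

The proof of (P3)⇒(P1) in [WY] transports fibrancy along an isomorphism in the homotopy category, which is not valid. The homotopy-invariant condition is the following (cf. [CRT, Corollary 3.3]).

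- **(P0)** $U$ sends local objects to weakly local objects.

**Theorem 4.** *We have*

$$\mathrm{(P1)}\Leftrightarrow\mathrm{(P4)}\ \Rightarrow\ \mathrm{(P2)}\ \Rightarrow\ \mathrm{(P3)}\Leftrightarrow\mathrm{(P0)},$$

*and neither one-way implication can be reversed in general. All five conditions are equivalent if $U$ sends local objects to fibrant objects of $\mathcal M$. They are also equivalent, with no extra hypothesis, if (P1), (P2) and (P4) ask only that the underlying objects in $\mathcal M$ be weakly local.*

*Proof.* Since $U$ preserves local equivalences, (P1) and (P4) both say that $U$ preserves local objects. For (P4), consider identity maps.

*(P0)⇒(P3) and (P1)⇒(P2).* Assume (P0), and let $r:X\to\widetilde X=L^KX$ be functorial fibrant replacement in $L_{\mathcal C'}\mathcal N$. Then $Ur$ is a local equivalence with weakly local target, so it is a reflection. Uniqueness of reflections gives (P3).

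Moreover, $Ur$ is a trivial cofibration of $L_{\mathcal C}\mathcal M$, so $l$ extends along it to a map $\beta$. This map compares two reflections, so it is a weak equivalence. We obtain (P2) with $U\widetilde X$ weakly local. Under (P1), $U\widetilde X$ is local.

*(P2)⇒(P0) and (P3)⇒(P0).* Let $X$ be local. We may assume it is cofibrant. Either hypothesis, or the weakened form of (P2), gives a morphism $r$ out of $X$ in $\operatorname{Ho}\mathcal N$ such that $Ur$ is a reflection. Represent $r$ by a map to a fibrant object. It is a local equivalence, because $Ur$ is.

Since $X$ is local, $r$ has a left inverse in $\operatorname{Ho}\mathcal N$. So $Ur$ has a left inverse. A reflection with a left inverse is an isomorphism, so $UX$ is weakly local.

Finally, a fibrant weakly local object is local. Hence (P0) implies (P1) when $U$ sends local objects to fibrant ones. The two examples below complete the proof. ∎

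In both examples $\mathcal C=\varnothing$. Then "local" means "fibrant", neither localization changes the model structure, and (P3) holds trivially.

**Example 5: (P3) does not imply (P2).** Let $\mathcal M$ be simplicial sets with the Kan–Quillen model structure, and let $K=(-)\times\Delta^1$. Then $\mathcal N=\mathcal M/\Delta^1$, whose slice model structure is left-induced.

Take $X$ to be the identity of $\Delta^1$. Any map $X\to\widetilde X$ in $\mathcal N$ makes $\Delta^1$ a retract of $U\widetilde X$. Since $\Delta^1$ is not a Kan complex, neither is $U\widetilde X$. So (P2) fails, and with it (P1) and (P4).

**Example 6: (P2) does not imply (P1).** Any category of modules has a model structure in which all maps are weak equivalences and the cofibrations are the monomorphisms. A map $A\to B$ factors through $B\oplus I(A)$, where $A\to I(A)$ is a functorial embedding in an injective. The fibrant objects are the injectives.

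Let $\mathcal M$ be abelian groups with this structure, and let $KA=\{a\in A:2a=0\}$. Then $\mathcal N$ is the category of $\mathbb F_2$-vector spaces, and the same model structure on it is left-induced. Condition (P2) holds with $\widetilde X=0$. But $\mathbb Z/2$ is injective in $\mathcal N$ and not in $\mathcal M$, so (P1) fails.
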